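\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\rate}{\mathsf{R}}
\newcommand{\bN}{\overline{\mathbb N}}
\newcommand{\bS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ep}{\epsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\deq}{\stackrel{\rm d}{=}}

\title{The Unstable Range of Best Fit Bin Packing\\ Via an Averaging Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants at its two ends, the range of discrete uniform
distributions on which Best Fit bin packing is unstable. Bins have capacity $k$, and item sizes
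are independent and uniform on $\{1,\dots,j\}$. The expected waste is known to stay bounded when
$j$ is at most a certain multiple of $\sqrt k$, and also when $j=k-2$. In between, simulations
indicate linear waste for most pairs $(j,k)$, but the published proofs cover two small pairs and
the band $0.66\le j/k<2/3$. We prove that the waste grows linearly whenever
$C\sqrt k\le j\le k-C$, for an absolute constant $C$. The waste per item is then at least a
constant times $\min\{(j/k)^3,(1-j/k)^2\}$, and it has exact order $(j/k)^3$ when $j/k$ stays away
from $1$. The proof rests on a separation of time scales. Residual capacities that are shared by
many bins change slowly, while isolated ones form a fast process, which is in a local steady
state. If the waste were negligible, the residual capacities could have only a bounded number of
holes on average. We show that the averaged fast process is incompatible with that bound, for a
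different reason in each of three parameter regions.
\end{abstract}

\noindent{\em Key words:} bin packing; Best Fit; averaging principle; separation of time scales;
stability of Markov chains; average-case analysis.

\noindent{\em MSC subject classification:} Primary: 60J10, 68W40; Secondary: 60K30, 90C27.

\section{Introduction.}\label{secIntro}

In this paper we prove that the {\em Best Fit} (BF) rule wastes linear space on the discrete
uniform distribution $U\{j,k\}$ for every $j$ between $C\sqrt k$ and $k-C$, where $C$ is an
absolute constant. Under $U\{j,k\}$, bins have capacity $k$, and items arrive one at a time with
independent sizes, uniform on $\{1,\dots,j\}$. BF puts each item into a fullest bin that can take
it, and opens a new bin only if there is none. The {\em waste} is the unused space in the opened
bins. (The acronyms are collected in Appendix \ref{appAcro}.)

\subsection{The Stability Problem.}

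For $j\le k-2$ an optimal packing has bounded expected waste \cite{CCG91,CCG02}, so any growth in
the waste is due to the rule. The numbers of bins with each residual capacity form a Markov chain
of dimension $k-1$. The problem of deciding for which $(j,k)$ this chain is stable goes back to
\cite{CCG91,CJSW93}; see also the survey \cite{CGJ97}.

Stability is known at both ends of the range of $j$. Coffman et al.\ \cite{CCG91} proved that the
expected waste is bounded when $j$ is at most a suitable constant times $\sqrt k$. Kenyon, Rabani
and Sinclair \cite{KRS98} proved the same for $j=k-2$. For most other pairs, experiments point to
linear waste; see the summary in \S 1.3 of \cite{CJK06}. Linear waste was proved for $U\{8,11\}$
and $U\{9,12\}$ by Coffman, Johnson, Shor and Weber \cite{CJSW93}, with the help of a computer, and
for $0.66\le j/k<2/3$ and large $k$ by Kenyon and Mitzenmacher \cite{KM02}. We know of no published
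instability result for $j=o(k)$, or for $k-j=o(k)$ with $k$ large.

Theorem \ref{th1} shows that both stable ranges are as large as they can be, up to constants. The
lower boundary of the unstable range has order $\sqrt k$, and the upper boundary lies within a
bounded distance of $k$. Our constant $C$ is not explicit. Thus we do not decide the pairs with $j$
of exact order $\sqrt k$, or those with $3\le k-j<C$.

\subsection{Overview.}

The method is the stochastic {\em averaging principle} (AP), in the form used by Perry and Whitt
\cite{PW13} for an overloaded queueing system. In that work an unscaled process moves much faster
than the fluid-scaled queues that it controls. Its state space is compactified, and test functions
show that each limit of its occupation measure is the steady state of a {\em fast-time-scale
process} (FTSP), in which the slow variables are frozen.

Here the unscaled variables are counts of bins. A count that is infinite in the limit is slow, and
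the finite counts make up the FTSP. We average twice: first as the number of items grows, and then
along a sequence of pairs $(j,k)$. Unlike in \cite{PW13}, the steady state cannot be computed. We
use only inequalities that every steady state satisfies.

Call the residual capacity of a bin its {\em gap}. Each hole in the set of gaps produces small gaps
at unit density, and small items can remove them at no more than unit density. So negligible waste
allows only a bounded number of holes on average. On the other hand, a gap created at distance $u$
above a slow gap survives for a time of order $1/u$. A steady supply of gaps just above a slow gap
therefore produces a divergent harmonic sum of holes, and such a supply must be absent.

This restriction leads to a contradiction in three ways. When $j/k\ra0$, we show that the forbidden
supply is present. When $j/k\ra1$, the restriction forces all holes to be long, whereas new bins
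keep splitting them. When $j/k$ has an interior limit, it leaves too few gaps for the items just
below the largest slow gap. The first two cases locate the two boundaries, and they take place on
scales much smaller than $k$.

\subsection{Literature.}

The random-measure approach to averaging is due to Kurtz \cite{K92}. Hunt and Kurtz \cite{HK94}
combined it with the compactification of integer coordinates, and \cite{PW13} builds on both
papers. Freezing large coordinates at infinity is also the idea behind the induced chains of
\cite{FMM95}.

In bin packing, the closest earlier results are those of \cite{CJSW93,KM02}. From them we take the
idea of comparing the rate at which the smallest gaps are created with the rate at which they can
be filled. The superadditive weights in \S \ref{secMid} are a standard tool, known as dual feasible
functions; see Lueker \cite{L83}. For BF with sizes uniform on $(0,1]$, see Shor \cite{S86}, and
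for First Fit on $U\{k-2,k\}$, see Albers and Mitzenmacher \cite{AM00}. Our proofs use none of the
theorems in these papers. A perfect packing theorem is quoted only in Corollary \ref{corRatio}.

\section{Preliminaries.}\label{secModel}

This section describes the Markov chain, the way in which an item changes it, and our notation.

\subsection{The Packing Model.}

Fix integers $1\le j<k$ and start with no bins. Let $Q_x(n)$ be the number of bins with gap $x$
after $n$ items, $1\le x\le k-1$. The waste, measured in bins, is
\[
W_n\equiv\frac1k\sum_{x=1}^{k-1}xQ_x(n).
\]
The first item in a bin did not fit into any earlier bin, and gaps never increase. Consequently,
\begin{equation}\label{feas}
\text{the gaps of two different bins sum to less than $k$, and at most one bin has gap $\ge j$.}
\end{equation}

\subsection{Spacings.}

Given a state $Q$, write
\[
F\equiv\{0\}\cup\{x\le j:Q_x\ge1\}=\{0=h_0<h_1<\dots<h_q\},\qquad h^*\equiv h_q .
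\]
We call $(h_{i-1},h_i]$ a {\em spacing}, and denote its length by $\ell_i\equiv h_i-h_{i-1}$. Let
$T$ be the gap exceeding $j$ if there is one, and let $T\equiv k$ otherwise. For real $y\in[0,j]$,
let
\[
L(y)\equiv y-\max(F\cap[0,y]).
\]

Let $S$ be the size of the next item. Let $Y$ be the gap of the bin that receives it, with
$Y\equiv0$ if that bin is new, and let $Z$ be the gap that the item leaves. There are two cases.
\begin{enumerate}
\item[(i)] If $S\in(h_{i-1},h_i]$, then $Y=h_i$ and $Z=h_i-S$. The $\ell_i$ sizes in this spacing
produce each of the values $Z=0,\dots,\ell_i-1$ once.
\item[(ii)] If $S>h^*$, then $Z=T-S$, and we say that the item {\em goes to $T$}.
\end{enumerate}
The next state $Q'$ has one bin fewer with gap $Y$ and one bin more with gap $Z$, where zero gaps
are ignored.

\subsection{Conventions About Notation.}

We write $\equiv$ for a definition, $\deq$ for equality in distribution, and $x^+\equiv\max\{x,0\}$.
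Sums over $x$ run over integers. The set $\bN\equiv\{0,1,\dots,\infty\}$ has its usual compact
topology, and $\infty\pm1\equiv\infty$. The relevant scale for gaps will be
\begin{equation}\label{sigma}
\sigma\equiv\min\{j^2/k,\ b\},\qquad\text{where}\quad b\equiv k-j .
\end{equation}
We also use the following fact. If $\xi\deq\xi'$ are finite nonnegative random variables and
$\xi'-\xi$ is bounded, then $E[\xi'-\xi]=0$. (Truncate both at $m$ and let $m\ra\infty$.)

\section{Representation of the Waste Rate.}\label{secRep}

We now carry out the first averaging step, with $(j,k)$ fixed and $n\ra\infty$.

\subsection{Averaged Regimes.}

Let $\bS$ be the closure in $\bN^{k-1}$ of the set of states reachable from the empty state. The
effect of an item depends only on which counts are positive. Hence, for each item size, the map
$Q\mapsto Q'$ extends continuously to $\bS$, and \eqref{feas} holds throughout $\bS$.

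Given a probability measure $\pi$ on $\bS$, let $Q$ have law $\pi$ and let $S$ be an independent
item. The {\em rate} of an event $A$ is $\rate(A)\equiv jP(A)$. It is the expected number of item
sizes that cause $A$.

\begin{definition}[averaged regime]
An averaged regime is a probability measure $\pi$ on $\bS$ under which $Q'\deq Q$ and
\[
\alpha(x)\equiv\rate(Z=x)-\rate(Y=x)\ge0,\qquad1\le x\le k-1.
\]
Its waste is $\Omega\equiv\sum_xx\,\alpha(x)$.
\end{definition}

In an averaged regime, every bounded function of the state has zero mean increment. In particular,
each set of states is entered and left at the same rate.

\begin{lemma}[reduction to averaged regimes]\label{lmRed}
With probability one, $\liminf_nW_n/n\ge\inf_\pi\Omega/(jk)$, where the infimum is over all
averaged regimes.
\end{lemma}

\begin{proof}
We apply the strong law for bounded martingale differences to a countable dense set of continuous
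functions of $Q'$, and to the indicators of $\{Y=x\}$ and $\{Z=x\}$. Fix a sample path on which all
these laws hold. Choose a subsequence along which $W_n/n$ tends to its lower limit and the
empirical measure of $Q(0),\dots,Q(n-1)$ converges weakly, say to $\pi$. The transition maps are
continuous, so $\pi$ is invariant. Along the subsequence, $Q_x(n)/n\ra\alpha(x)/j$. Hence
$\alpha(x)\ge0$ and $W_n/n\ra\Omega/(jk)$.
\end{proof}

\subsection{The Balance Inequalities.}

In an averaged regime define, for real $x\ge0$,
\[
N(x)\equiv E\,\#\{i:\ell_i>x\},\qquad\tau(x)\equiv P(T-j\le x<T-h^*).
\]
By (i) and (ii) above, $\rate(Z=x)=N(x)+\tau(x)$ for every integer $x\ge1$.

\begin{lemma}[balance]\label{lmBal}
For real $0<\gamma<y\le j$,
\begin{equation}\label{bal}
y-\gamma\ \le\ EL(y)+\sum_{\gamma<x\le y}\big(N(x)+\tau(x)\big)\ \le\ y+\Omega/\gamma .
\end{equation}
\end{lemma}

\begin{proof}
We have $0<Y\le y$ exactly when $S\le y-L(y)$. Thus the middle expression equals
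$y-\gamma+EL(\gamma)+\sum_{\gamma<x\le y}\alpha(x)$. Finally, $0\le L(\gamma)\le\gamma$, and the
last sum lies in $[0,\Omega/\gamma]$.
\end{proof}

\section{Main Results.}\label{secMain}

We state the lower bound in \S \ref{secLower} and the upper bound in \S \ref{secUpper}. The plan of
the proofs is in \S \ref{secPlan}.

\subsection{Linear Waste.}\label{secLower}

\begin{theorem}[the unstable range]\label{th1}
There are absolute constants $C<\infty$ and $c>0$ such that, for all integers $j$ and $k$ with
$C\sqrt k\le j\le k-C$, the waste of BF under $U\{j,k\}$ satisfies
\[
\liminf_{n\ra\infty}\frac{W_n}{n}\ \ge\ c\,\min\Big\{\Big(\frac jk\Big)^3,\ \Big(1-\frac jk\Big)^2\Big\}
\qquad\text{with probability one.}
\]
\end{theorem}

We may and do take $C\ge2$.

\begin{coro}[transience and suboptimality]\label{corRatio}
In the range of Theorem \ref{th1}, the chain $Q(n)$ is transient and $EW_n=\Theta(n)$. The ratio of
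the expected number of bins used by BF to the expected optimal number has lower limit greater than
$1$.
\end{coro}

\begin{proof}
Since $W_n\ra\infty$, every state is visited finitely often. The second claim follows from Fatou's
lemma and $W_n\le n$. The number of bins is $W_n$ plus the total item size divided by $k$. For
$j\le k-2$, the expected waste of an optimal packing is bounded in $n$ \cite{CCG91,CCG02}, which
gives the last claim.
\end{proof}

\subsection{The Order of the Waste Rate.}\label{secUpper}

\begin{theorem}[upper bound]\label{th2}
If $\sqrt k\le j<k$, then $\limsup_nW_n/n\le64(j/k)^3$ with probability one.
\end{theorem}

Thus, for each $\eta>0$, the waste per item has exact order $(j/k)^3$, uniformly over the pairs in
Theorem \ref{th1} with $j\le(1-\eta)k$.

\subsection{Overview of the Proofs.}\label{secPlan}

By \eqref{sigma}, $\sigma^2/(jk)\ge\min\{(j/k)^3,(1-j/k)^2\}$. In view of Lemma \ref{lmRed}, it
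suffices to find $C$ and $c$ such that $\Omega\ge c\sigma^2$ in every averaged regime with
$\sigma\ge C$. If there were no such constants, then the following would hold.

\begin{assumption}[negligible waste]\label{ass}
There is a sequence of pairs $(j,k)$, each with an averaged regime, along which
\[
\sigma\ra\infty,\qquad\Omega/\sigma^2\ra0,\qquad j/k\ra a\in[0,1].
\]
\end{assumption}

Assumption \ref{ass} is in force in \S\S \ref{secAP}--\ref{secMid}. Unlabeled limits are taken
along its sequence, and we pass to subsequences freely. In \S \ref{secAP} we prove an AP on the
scale $\sigma$. We use it to exclude $a=0$ in \S \ref{secSmall} and $a=1$ in \S \ref{secLarge}. We
exclude $0<a<1$ in \S \ref{secMid}, which finishes the proof of Theorem \ref{th1}. Theorem
\ref{th2} is proved in \S \ref{secRem}.

\section{An Averaging Principle Near the Origin.}\label{secAP}

In this section $a\in\{0,1\}$, so that $j/\sigma\ra\infty$. We first bound the number of spacings
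that are visible on the scale $\sigma$.

\begin{lemma}[few spacings]\label{lmFew}
For each $\delta>0$, $\limsup N(\delta\sigma)\le2$.
\end{lemma}

\begin{proof}
Apply \eqref{bal} with $y=2\gamma=\delta\sigma$. As $N$ is nonincreasing, we get
$(\gamma-1)N(2\gamma)\le2\gamma+\Omega/\gamma$.
\end{proof}

A spacing that is longer than its own left endpoint supplies gaps immediately above that endpoint.
The next result says that this cannot happen with appreciable probability.

\begin{theorem}[no spacing outgrows its left endpoint]\label{thAP}
For all $R,\eta>0$, we have $P(\cE)\ra0$, where
\[
\cE\equiv\cE(R,\eta)\equiv\{h_{i-1}\le R\sigma\ \text{ and }\ \ell_i\ge h_{i-1}+\eta\sigma\
\text{ for some } i\}.
\]
\end{theorem}

\begin{proof}
We may assume that $P(\cE)$ converges. Fix an integer $d\ge1$, and let
\[
w\equiv\eta\sigma/(d+2),\qquad p\equiv\lceil R(d+2)/\eta\rceil+d .
\]
For $2\le v\le p$, let $M_v\in\bN$ be the number of bins with gap in the {\em cell}
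$I_v\equiv((v-1)w,vw]$. Eventually all cells lie in $(0,j]$. Let $\Lambda\equiv\max_i\ell_i/w$,
with $\Lambda\equiv0$ if $q=0$. Along a subsequence, $(M_2,\dots,M_p,\Lambda)$ converges in
distribution in $\bN^{p-1}\times[0,\infty]$. We write $P_\infty$ and $E_\infty$ for the limit law.
The slow variable is the random set
\[
\cJ\equiv\{1\}\cup\{v:M_v=\infty\}.
\]

{\em Step One: few cells are finite and nonempty.} Suppose that $1\le M_v\le m$. The points of $F$
cut $I_v$ into at most $m+1$ pieces. One piece has length at least $w/(m+1)$, and it has an
endpoint in $F\cap I_v$. That point is $h^*$, or is an endpoint of a spacing of length at least
$w/(m+1)$. Hence
\[
\#\{v:1\le M_v\le m\}\le1+2\,\#\{i:\ell_i\ge w/(m+1)\}.
\]
Applying Lemma \ref{lmFew} and then letting $m\ra\infty$, we obtain
\begin{equation}\label{five}
E_\infty\#\{v:1\le M_v<\infty\}\le5 .
\end{equation}

{\em Step Two: averaging with the slow variable frozen.} Let $1\in J\subset\{1,\dots,p\}$. Let
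$v\in J$ and $l=v+u\notin J$, where $u\ge1$ and $l\le p$. We claim that
\begin{equation}\label{avg}
P_\infty(\cJ=J,\ \Lambda>l)\le(u+1)\,P_\infty(\cJ=J,\ M_l\ge1).
\end{equation}
For integers $m,m'\ge1$, let $\chi(y)\equiv\min\{y/m,1\}$ and
\[
G\equiv\prod_{t\in J\setminus\{1\}}\chi(M_t)\prod_{t\notin J}\big(1-\chi(M_t)\big),\qquad
f\equiv\min\{M_l,m'\}.
\]
The increment of $Gf$ is $G(f'-f)+f'(G'-G)$, and it has mean zero.

We have $|G'-G|\le2/m$, and $G'=G$ unless $Y$ or $Z$ lies in $(w,pw]$. By \eqref{bal}, that event
has rate at most $2pw+\Omega/w$, which is at most $3pw$ eventually.

If $\Lambda>l$, the longest spacing has length greater than $lw$. For each integer $x\in I_l$, it
then contains an item size for which $Z=x$ and $Y>lw$. So at least $w-1$ sizes increase $f$,
provided that $M_l<m'$.

If $G>0$, then $F$ meets $[(v-1)w,vw]$; for $v=1$ this is because $0\in F$. So $Y\in I_l$ requires
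$S\in((v-1)w,lw]$. Hence at most $(u+1)w+1$ sizes decrease $f$, and none does unless
$1\le M_l\le m'$. Together, these facts give
\[
(w-1)\,E[G;\ \Lambda>l,\ M_l<m']\le\big((u+1)w+1\big)E[G;\ 1\le M_l\le m']+6pw\,m'/m .
\]
Divide by $w$ and pass to the limit, using that $G$ is continuous and that $\{\Lambda>l\}$ is open.
Then let $m\ra\infty$, so that $G\ra1_{\{\cJ=J\}}$, and finally let $m'\ra\infty$. This proves
\eqref{avg}.

{\em Step Three: a harmonic sum.} On $\cE$, take $v_0=\max\{1,\lceil h_{i-1}/w\rceil\}$. Then
$v_0w\le h_{i-1}+w$, and so $h_i\ge\ell_i\ge(v_0+d+1)w$. Thus $\cE$ is contained in the closed
event
\[
\cE'\equiv\{M_{v_0+1}=\dots=M_{v_0+d}=0\ \text{ and }\ \Lambda\ge v_0+d+1\ \text{ for some }
1\le v_0\le p-d\}.
\]
Let $v(J)$ be the least $v\in J$ with $v\le p-d$ and $v+1,\dots,v+d\notin J$, if there is one. On
$\cE'$, the largest element of $\cJ$ not exceeding $v_0$ has these properties. Hence $v(\cJ)$
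exists on $\cE'$, and $\Lambda>v(\cJ)+d$ there. Apply \eqref{avg} with $v=v(J)$, divide by $u+1$,
and sum over $u=1,\dots,d$ and over $J$. By \eqref{five},
\[
P_\infty(\cE')\sum_{u=1}^d\frac1{u+1}\le5 .
\]
Since $\lim P(\cE)\le P_\infty(\cE')$ and $d$ is arbitrary, the proof is complete.
\end{proof}

\section{The Lower Boundary: $j/k\ra0$.}\label{secSmall}

In this section $a=0$. We may assume that $\sigma=j^2/k$ and $2j<k$. We will show that a bin
descends alone from gaps of order $j$ to gaps of order $\sigma$ often enough to contradict Theorem
\ref{thAP}.

Call a step a {\em drop} if the item goes to $T$ and leaves a gap $Z\le j$. Let $\Phi$ be the rate
of drops. The set $\{T<k\}$ is entered when a bin is opened and is left at a drop, so $\Phi$ is
also the rate at which bins are opened. Since $Z-Y=k1_{\{Y=0\}}-S$, we have
$\Omega=k\Phi-j(j+1)/2$. Therefore
\begin{equation}\label{Phi}
\Phi=(1/2+o(1))\,\sigma .
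\end{equation}
Let $\theta\equiv\lceil2\sigma\rceil$, and let $\Phi'$ be the rate of drops from states with
$h^*\ge2\theta$.

\begin{lemma}[most drops find no large gap]\label{lmDrop}
$\Phi'\le(1/8+o(1))\,\sigma$.
\end{lemma}

\begin{proof}
Since $\sum_{x>\theta}\alpha(x)\ge0$,
\[
\rate(Z\le\theta<Y)\le\rate(Y\le\theta<Z)\le\Phi .
\]
If $h^*\ge2\theta$, the spacings with $h_i>\theta$ have total length at least $\theta$. Each of
them contains $\min\{\ell_i,\theta+1\}$ sizes that give $Z\le\theta$. Hence
$P(h^*\ge2\theta)\le\Phi/\theta=1/4+o(1)$.

Now consider the bounded function $(k-T)1_{\{h^*\ge2\theta\}}$. An item $S\le h^*$ cannot increase
it, because $T$ is unchanged and $h^*$ does not increase. An item that goes to $T$ without a drop
increases it by $S1_{\{h^*\ge2\theta\}}$. A drop requires $T\le2j$, and it resets the function to
$0$. The mean increment is zero, so
\[
(k-2j)\,\Phi'\le\tfrac12j(j+1)\,P(h^*\ge2\theta),
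\]
which proves the lemma.
\end{proof}

Let $\cG$ be the set of states in which exactly one bin has its gap in $[2\theta,j]$, and that gap
is at least $5\theta$.

\begin{lemma}[a solitary bin]\label{lmSol}
$\liminf P(\cG)\ge1/40$.
\end{lemma}

\begin{proof}
A drop from a state with $h^*<2\theta$ enters $\cG$ unless $Z<5\theta$. In such a state, at most
$5\theta$ sizes cause a drop with $Z<5\theta$. If any size does, then $T<j+5\theta$, and every size
in $[5\theta,j]$ causes a drop. These exceptional drops therefore have rate at most
$5\theta\Phi/(j-5\theta)=o(\sigma)$. So $\cG$ is entered at rate at least $\Phi-\Phi'-o(\sigma)$.

There are only two ways to leave $\cG$. One is a drop, and drops from $\cG$ have rate at most
$\Phi'$. The other is an item that leaves the distinguished bin with a gap below $5\theta$, and at
most $5\theta$ sizes do that. By \eqref{Phi} and Lemma \ref{lmDrop},
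\[
5\theta P(\cG)\ge\Phi-2\Phi'-o(\sigma)\ge(1/4-o(1))\,\sigma .\qedhere
\]
\end{proof}

On $\cG$, the last spacing has $h_{q-1}<2\theta$ and $\ell_q>3\theta>h_{q-1}+\theta$. Hence
$\cG\subset\cE(5,1)$ eventually, and Lemma \ref{lmSol} contradicts Theorem \ref{thAP}. This
excludes $a=0$.

\section{The Upper Boundary: $j/k\ra1$.}\label{secLarge}

In this section $a=1$. We may assume that $\sigma=b\le k/6$. Now new bins supply gaps at rate $1$
from $b$ up to about $k/2$, but they supply none below $b$. That deficit has to be made up by the
spacings. We identify their total length in \S \ref{secTotal}. In \S \ref{secShort} we show that
they cannot be short, and in \S \ref{secSplit} we show that new bins would make them short.

\subsection{The Total Length of the Spacings.}\label{secTotal}

Let $H\equiv\lfloor k/2\rfloor$. Call a gap {\em big} if it exceeds $H$; by \eqref{feas} at most
one bin has a big gap. Let $\hat h$ be the largest gap of any bin ($0$ if there is none), and let
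\[
h^\circ\equiv\max(F\cap[0,H]),\qquad\Delta\equiv E(H-\hat h)^+ .
\]

\begin{lemma}[control near $k/2$]\label{lmTop}
For $0<\gamma<H$,
\begin{equation}\label{top1}
\Delta+\sum_{\gamma<x\le H}N(x)\le b+\gamma+\Omega/\gamma .
\end{equation}
Moreover, $E[\hat h-h^\circ]\le3\Delta$ and $P(h^\circ<k/4)\ra0$.
\end{lemma}

\begin{proof}
Let $t$ be the number of integers $x\in[1,H]$ with $T-j\le x<T-h^*$. We claim that, in every state,
\begin{equation}\label{tL}
t+L(H)\ge H-b+(H-\hat h)^+ .
\end{equation}
Note that $L(H)=H-h^\circ$. If there is no big gap, then $h^\circ=\hat h$ and all of
$b,\dots,H-1$ are counted in $t$. If $H<\hat h\le j$, then $t\ge k-\hat h-b\ge h^\circ-b$ by
\eqref{feas}. If $\hat h>j$, then $h^\circ<b$ by \eqref{feas}. So \eqref{tL} holds in all three
cases. Since $\sum_{\gamma<x\le H}\tau(x)\ge Et-\gamma$, \eqref{top1} follows from \eqref{bal} with
$y=H$.

A big gap appears only when an item with $\hat h<S\le H$ opens a bin, which happens at rate at most
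$\Delta$. If $H<\hat h\le j$, then $\min\{\hat h-h^\circ,H+1\}$ sizes make the big gap disappear.
If $\hat h>j$, then at least $j-H\ge k/3$ sizes do. In both cases the number is at least
$(\hat h-h^\circ)/3$, and $\hat h=h^\circ$ when there is no big gap. Equating the rates gives
$E[\hat h-h^\circ]\le3\Delta$, and hence $E[H-h^\circ]\le4\Delta$. Taking $\gamma=b$ in
\eqref{top1} shows that $\Delta=O(b)=o(k)$. The last claim now follows from Markov's inequality.
\end{proof}

By Lemma \ref{lmFew} and Helly's theorem, we may assume that $N(xb)\ra N^*(x)$ at all continuity
points $x>0$ of a bounded nonincreasing function $N^*$. If $h^\circ\ge k/4$, then $\hat h<3k/4$ and
$T=k$. Thus $\tau(x)-1_{\{x\ge b\}}\ra0$, uniformly in $x\le k/4$. Apply \eqref{bal} on the
interval $(\ep b,yb]$, pass to the limit, and let $\ep\ra0$. We obtain
\begin{equation}\label{lambda}
\lambda(y)\equiv\lim\frac{EL(yb)}{b}=\min\{y,1\}-\int_0^yN^*(x)\,dx,\qquad y>0 .
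\end{equation}
Since $\lambda\ge0$, it follows that $N^*\le1$ and $\int_0^\infty N^*\le1$.

The expected total length of the long spacings below $H$ is
\begin{equation}\label{Bdef}
B(\gamma)\equiv E\sum_{i:\,h_i\le H}\ell_i1_{\{\ell_i>\gamma\}}
\le(\gamma+1)N(\gamma)+\sum_{\gamma<x\le H}N(x).
\end{equation}
By \eqref{top1} and Lemma \ref{lmFew},
\begin{equation}\label{B3}
\limsup B(\ep b)/b\le3\qquad\text{for }0<\ep\le1/2 .
\end{equation}

\begin{lemma}[no length escapes]\label{lmEsc}
We have $\int_0^\infty N^*=1$, $\Delta=o(b)$ and
$\lim_{R\ra\infty}\limsup B(Rb)/b=0$.
\end{lemma}

\begin{proof}
Suppose that $\zeta\equiv1-\int_0^\infty N^*>0$. Then $\lambda(y)\ge\zeta$ for all $y\ge1$. Since
$L(yb)\le yb$,
\[
\liminf P\big(L(yb)>\zeta b/2\big)\ge\zeta/(2y).
\]
If $L(yb)>\zeta b/2$ and $yb<k/4\le h^\circ$, then $yb$ lies in a spacing counted in
$B(\zeta b/2)$. Integrating over $y\in[1,R]$, and using Fatou's lemma and \eqref{B3}, we get
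$(\zeta/2)\log R\le3$ for every $R$. That is impossible, so $\zeta=0$.

Next apply \eqref{top1} with $\gamma=\ep b$, pass to the limit, and let $\ep\ra0$. This gives
\[
\limsup\frac1b\Big(\Delta+\sum_{Rb<x\le H}N(x)\Big)\le1-\int_0^RN^*(x)\,dx .
\]
The right side tends to $0$ as $R\ra\infty$. So does $RN^*(R)$, because $N^*$ is monotone and
integrable. The remaining claims follow from \eqref{Bdef}.
\end{proof}

\subsection{The Absence of Short Spacings.}\label{secShort}

Let $\mu$ be the measure on $(0,\infty)$ with $\mu((x,\infty))=N^*(x)$ at continuity points. It has
mass at most $1$, and it is the vague limit of the mean counting measures of the numbers
$\ell_i/b$.

\begin{lemma}[no short spacings]\label{lmShort}
$\mu((0,1/2))=0$.
\end{lemma}

\begin{proof}
We estimate $\int_0^1\lambda$ from both sides. For almost every $x$,
$1-N^*(x)\ge\mu((0,x])$. So \eqref{lambda} gives
\begin{equation}\label{low}
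\int_0^1\lambda(y)\,dy\ge\frac12\int\big((1-\ell)^+\big)^2\,\mu(d\ell).
\end{equation}
On the other hand, if $h^\circ\ge k/4$, then
\[
\int_0^bL(y)\,dy=\frac12\sum_i\min\{\ell_i,(b-h_{i-1})^+\}^2 .
\]
Fix $\eta>0$. The minima sum to $b$, so the spacings with $\ell_i<\eta b$ contribute at most
$\eta b^2$. Outside $\cE(1,\eta)$, each spacing with $h_{i-1}\le b$ has $h_{i-1}>\ell_i-\eta b$.
The integral is always at most $b^2$, and the exceptional events have vanishing probability by
Theorem \ref{thAP} and Lemma \ref{lmTop}. Hence
\[
\int_0^1\lambda(y)\,dy\le\eta+\frac12\int_{[\eta,\infty)}\min\{\ell,(1+\eta-\ell)^+\}^2\,\mu(d\ell).
\]
Letting $\eta\ra0$ and comparing with \eqref{low}, we find that
\[
\int_{(0,1/2)}\big((1-\ell)^2-\ell^2\big)\,\mu(d\ell)\le0 .
\]
The integrand is positive, which proves the lemma.
\end{proof}

\subsection{Splitting by New Bins.}\label{secSplit}

\begin{lemma}[no spacings above $b$]\label{lmSplit}
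For each $\theta\in(0,1/2)$,
\[
E\,\#\{i:\ \ell_i\ge\theta b,\ h_i\ge(1+\theta)b\}\ra0 .
\]
\end{lemma}

\begin{proof}
A spacing with $h_i>H$ is unique and has length $\hat h-h^\circ$. Its contribution is at most
$3\Delta/(\theta b)$, which tends to $0$. Let $K$ be the expected number of the other spacings in
the statement. We use the test function
\[
V\equiv\sum_{i:\,h_i\le H}\psi(\ell_i),\qquad\psi(\ell)\equiv\big(\min\{\ell,\theta b-\ell\}\big)^+ .
\]
A step changes $F$ by at most one deletion, followed by at most one insertion. Since
$\psi(\ell)/\ell$ is nonincreasing, $\psi$ is subadditive. Thus an insertion never decreases $V$.

{\em Gains.} Take a spacing counted in $K$ and an integer $0<u<\theta b$. The point $x=h_i-u$ lies
strictly inside the spacing and exceeds $b$, so $k-x$ is an item size. This size exceeds $H$, and
by \eqref{feas} it exceeds the big gap if there is one. The item therefore opens a new bin with
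gap $x$. Since $\psi(\ell_i)=0$, $V$ increases by at least $\psi(u)$. Summing over $u$, we see that
insertions increase $V$ at a rate of at least
\begin{equation}\label{gain}
(\theta^2/4+o(1))\,b^2K .
\end{equation}

{\em Losses.} At most $\ell_i$ sizes delete a given point $h_i\le H$. The deletion lowers $V$ by
$\psi(\ell_i)+\psi(\ell_{i+1})-\psi(\ell_i+\ell_{i+1})$ if $h_i<h^\circ$, and by $\psi(\ell_i)$ if
$h_i=h^\circ$. Fix $0<\ep<\theta/4$ and $R>1$. Call a spacing {\em tiny} if its length is at most
$\ep b$, {\em long} if its length is at least $\theta b$, and {\em short} otherwise. For adjacent
spacings $i$ and $i+1$ below $H$ there are three cases.
\begin{enumerate}
\item[(i)] Both are tiny or both are long. There is no loss.
\item[(ii)] One is tiny and one is long. The loss is at most $\ep b$, and $\ell_i$ is at most the
length of the long one.
\item[(iii)] At least one is short. The loss is at most $b$, and
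$\ell_i\le Rb+\ell_i1_{\{\ell_i>Rb\}}$.
\end{enumerate}
For $h_i=h^\circ$, the product $\ell_i\psi(\ell_i)$ is at most $\ep^2b^2$, $b^2$ or $0$, according
as the spacing is tiny, short or long. Every spacing belongs to at most two adjacent pairs. Hence
deletions decrease $V$ at a rate of at most
\begin{equation}\label{loss}
\ep^2b^2+2\ep b\,B(\ep b)+(2R+1)b^2\nu+b\,B(Rb),
\end{equation}
where $\nu$ is the expected number of short spacings. By Lemma \ref{lmShort}, $\nu\ra0$.

The mean increment of $V$ is zero, so \eqref{gain} is at most \eqref{loss}. With \eqref{B3}, this
gives
\[
(\theta^2/4)\limsup K\le\ep^2+6\ep+\limsup B(Rb)/b .
\]
Let $\ep\ra0$ and $R\ra\infty$, and apply Lemma \ref{lmEsc}.
\end{proof}

We can now exclude $a=1$. Since $h_i\ge\ell_i$, Lemma \ref{lmSplit} implies that $N^*=0$ on
$(1,\infty)$. We know that $N^*\le1$ and $\int_0^\infty N^*=1$. So $N^*=1$ on $(0,1)$, and
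$\lambda(1/2)=0$ by \eqref{lambda}. In particular, $N(3b/4)\ra1$. By Lemma \ref{lmSplit} with
$\theta=1/8$, the expected number of spacings with $\ell_i>3b/4$ and $h_i<9b/8$ also tends to $1$.
A state has at most one such spacing, and its presence forces $L(b/2)>b/8$. Hence
$\lambda(1/2)\ge1/8$, a contradiction.

\section{Completing the Proof of Theorem \ref{th1}: Interior Limits.}\label{secMid}

In this section $0<a<1$, so that $k\ra\infty$ and $\Omega/(jk)\ra0$. The slow variable is now the
highest level with infinitely many gaps near it. We identify the FTSP above that level in \S
\ref{secFTSP}, find its structure in \S \ref{secStruct}, and derive the contradiction in \S
\ref{secEnd}.

\subsection{The Fast-Time-Scale Process.}\label{secFTSP}

Let $X\equiv(g_1,g_2,\dots)$, where $kg_i$ is the $i$th largest gap counted with multiplicity, or
$0$ if there are fewer than $i$ positive gaps. Define $X'$ from $Q'$ in the same way. Along a
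subsequence, $(X,S/k,Y/k,Z/k,X')$ converges in distribution in the product topology. For the rest
of this section, $(X,S,Y,Z,X')$ denotes the limit. Let
\[
r\equiv\lim_{i\ra\infty}g_i,\qquad r_0\equiv\min\{a,1/2\},
\]
and let $U$ be the list of those $g_i$ that exceed $r$. Define $r'$ and $U'$ from $X'$.

\begin{lemma}[averaging principle]\label{lmFTSP}
The size $S$ is uniform on $(0,a)$ and independent of $X$. Moreover, $X'\deq X$ and $Y\deq Z$. With
probability one, $r'=r\le r_0$, the list $U$ is empty if $r=1/2$, and the following hold.
\begin{enumerate}
\item[(i)] If $S<r$, then $U'=U$ and $S+Z=Y\le r$.
\item[(ii)] If $S>r$, then $Y$ is the least entry of $U$ exceeding $S$, and $Z=Y-S$. If there is no
such entry, then $Y=0$ and $Z=1-S$. The list $U'$ is obtained by deleting $Y$ if $Y>0$, and
inserting $Z$ if $Z>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims about $S$ and $X'$ pass to the limit directly. Let $f$ be $1$-Lipschitz with $f(0)=0$.
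Before the limit,
\[
|Ef(Z/k)-Ef(Y/k)|=\Big|\sum_xf(x/k)\alpha(x)/j\Big|\le\Omega/(jk),
\]
and so $Y\deq Z$. By \eqref{feas}, $g_1+g_2\le1$ and $g_2\le a$. This gives $r\le r_0$ and the
claim for $r=1/2$.

By the Skorohod representation theorem, we may assume almost sure convergence. With probability
one, $S$ differs from $r$ and from every $g_i$. Suppose that $S<r$, and fix $m$. Eventually the
item fits into the $(m+1)$st largest gap. Then it goes to a gap no larger than that one, and the
$m$ largest gaps are unchanged. Letting $m\ra\infty$ gives (i). If $S>r$, then only finitely many
$g_i$ exceed $S$, and the index selected by BF is eventually constant. Deleting a given coordinate
and inserting a number in sorted order are continuous operations, which gives (ii). Neither
operation changes $r$.
\end{proof}

Thus $r$ is frozen, and (i) and (ii) define a Markov chain for $U$. This is the FTSP at level $r$.
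It is BF with all items below $r$ removed, and with each bin closed once its gap is at most $r$.
The law of $(r,U)$ is invariant for this chain.

\subsection{Structural Simplification.}\label{secStruct}

\begin{lemma}[finiteness]\label{lmFin}
With probability one, $U$ is finite on $\{r<a\}$.
\end{lemma}

\begin{proof}
For $\delta>0$,
\[
P(0<Z\le\delta)=P(0<Y\le\delta)\le P(S\le\delta)\le\delta/a .
\]
Each pair of consecutive distinct entries $v'<v<a$ of $U$ contributes $\min\{\delta,v-v'\}/a$ to
$P(0<Z\le\delta\mid X)$. Dividing by $\delta$ and letting $\delta\ra0$ shows that the expected
number of such pairs is at most $1$. An infinite list would accumulate at $r<a$, and so would
contain infinitely many such pairs.
\end{proof}

On $\{r<a\}$, let $r=v_0<v_1<\dots<v_m=1$ be the distinct numbers among $r$, $1$ and the entries of
$U$. Define
\[
\kappa(x)\equiv\#\{i:\ v_i-a<x<v_i-v_{i-1}\},\qquad x>0 .
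\]
On $\{r=a\}$, let $\kappa\equiv0$. By Lemma \ref{lmFTSP},
\begin{equation}\label{dens}
P(S>r,\ Z\in dx\mid X)=\kappa(x)\,dx/a .
\end{equation}

\begin{lemma}[no supply just above $r$]\label{lmEdge}
With probability one on $\{r<a\}$, every $i$ satisfies $v_i-v_{i-1}\le r$ or $v_i\ge a+r$.
\end{lemma}

\begin{proof}
Let $\xi_\delta$ be the number of entries of $U$ in $(r,r+\delta]$ if $r<a$, and $0$ otherwise. It
is finite and has zero mean increment. Hence
\[
\frac1aE\int_r^{r+\delta}\kappa(x)\,dx=P(r<Z\le r+\delta)=P(r<Y\le r+\delta)
\le\frac\delta a\,P(\xi_\delta\ge1).
\]
The inequality holds because $Y\in(r,r+\delta]$ requires $S\in(r,r+\delta]$ and $\xi_\delta\ge1$.
By Lemma \ref{lmFin}, $P(\xi_\delta\ge1)\ra0$ as $\delta\ra0$. Fatou's lemma gives $\kappa(r+)=0$
with probability one, and this implies the claim.
\end{proof}

\begin{lemma}[insufficient supply just below $r$]\label{lmSupply}
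With probability one on $\{0<r<r_0\}$, we have $\kappa\le1$ on $(r/2,r)$. Moreover, if
$\theta\ge0$ and $P(\theta<r<r_0)>0$, then with positive probability $\theta<r<r_0$ and $\kappa=0$
on $(0,r)$.
\end{lemma}

\begin{proof}
Let $0<r<r_0$. Suppose that the least entry $v$ of $U$ is below $a+r$. Then the interval
$(\max\{r,v-r\},\min\{v,a\})$ is nonempty, and an item in it deletes $v$ and inserts nothing. So
the entries below $a+r$ can be deleted one at a time, in increasing order, with positive
probability. Because the law of $(r,U)$ is invariant, with probability one all the lists obtained
in this way satisfy the conclusion of Lemma \ref{lmEdge}.

Suppose that $v_i<a+r$, and delete all entries below $v_i$. Lemma \ref{lmEdge} for the resulting
list gives $v_i-r\le r$. Thus
\begin{equation}\label{twor}
v_i<a+r\quad\text{implies}\quad v_i\le2r .
\end{equation}
For $x\in(r/2,r)$, the intervals $(v_{i-1},v_i)$ counted in $\kappa(x)$ are therefore disjoint
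subintervals of $(r,2r)$, each longer than $r/2$. There is at most one.

Since $r<1/2$, \eqref{twor} also shows that $1\ge a+r$. Deleting all entries below $a+r$ thus leads
to a list with $v_1\ge a+r$, for which $\kappa=0$ on $(0,r)$. Such a list is reached with positive
probability from almost every state with $\theta<r<r_0$. By invariance, the set of these states
cannot be null.
\end{proof}

\subsection{Proof of Theorem \ref{th1}.}\label{secEnd}

The items smaller than $r$ must be packed into gaps handed down by the FTSP. The next lemma
expresses this requirement. Integrals over $(\theta,r)$ are zero when $r\le\theta$.

\begin{lemma}[balance for the slow gaps]\label{lmSlow}
For every $\theta\ge0$,
\begin{equation}\label{slow}
E\int_\theta^rx\,\big(\kappa(x)-1\big)\,dx\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(x)\equiv x1_{\{x>\theta\}}$, which is superadditive. Consider the sum of $\Psi$ over $U$,
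taken to be $0$ when $r=a$. It is finite, and its increment is
$\Psi(Z)1_{\{Z>r\}}-\Psi(Y)1_{\{Y>r\}}$. This increment has mean zero, and $Y\deq Z$. Therefore
\[
E[\Psi(Z);\ Z\le r]=E[\Psi(Y);\ Y\le r]=E[\Psi(Y);\ S<r].
\]
On $\{S<r\}$ we have $Z\le r$ and $\Psi(Y)\ge\Psi(S)+\Psi(Z)$. Hence
\[
E[\Psi(Z);\ S>r,\ Z\le r]\ge E[\Psi(S);\ S<r].
\]
By \eqref{dens}, this is \eqref{slow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
It remains to obtain a contradiction for $0<a<1$. If $r=r_0$, then either $r=a$ and $\kappa=0$, or
$r=1/2<a$ and $\kappa$ is the indicator of $(1-a,1/2)$. In both cases,
\begin{equation}\label{r0}
\kappa\le1\ \text{ on }(0,r),\qquad\kappa=0\ \text{ on }(0,\min\{r,1-a\}).
\end{equation}

Let $r^*$ be the essential supremum of $r1_{\{r<r_0\}}$. Suppose that $r^*>0$, and take
$\theta=r^*/2$. By Lemma \ref{lmSupply} and \eqref{r0}, the integral in \eqref{slow} is nonpositive
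with probability one, and negative with positive probability. That is impossible, so
$r\in\{0,r_0\}$ with probability one. Now \eqref{slow} with $\theta=0$ and \eqref{r0} show that
$P(r=r_0)=0$.

Thus $r=0$ with probability one. By \eqref{dens}, $Z>0$ with probability one, and the same holds
for $Y$ because $Y\deq Z$. But then $Z=Y-S<Y$ with probability one, which contradicts $Y\deq Z$.

Together with \S\S \ref{secSmall} and \ref{secLarge}, this shows that Assumption \ref{ass} cannot
hold. The theorem follows as explained in \S \ref{secPlan}.
\end{proof}

\section{Remaining Proof of Theorem \ref{th2}.}\label{secRem}

Since $W_n\le n$, we may assume that $j\le k/4$. We work with a sample path of the original chain,
and define drops as in \S \ref{secSmall}. Let $\beta\equiv j/(k-j)$. A bin holds at least $1/\beta$
items when it drops, and all of them arrived after the previous drop. So any $m$ consecutive steps
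contain at most $1+\beta m$ drops, and there are at most $2+\beta n$ bins at time $n$.

For an integer $y\ge1$, let $n-n_y$ be the last time up to $n$ at which no gap lies in $[y,j]$.
A gap enters this interval only at a drop. Hence at most $1+\beta n_y$ bins have a gap in $[y,j]$
at some point during the last $n_y$ steps.

When $h^*\ge2y$, the spacings with $h_i\ge y$ have total length at least $y$. So at least $y$ item
sizes move a gap from $[y,j]$ to below $y$, and each bin makes this move at most once. We have
$n_{2y}\le n_y$. The strong law for bounded martingale differences now gives, with probability one,
\[
(y/j)\,n_{2y}\le\beta n_y+o(n).
\]
Let $y_i\equiv2^i\lceil4\beta j\rceil$. Then $n_{y_{i+1}}\le n_{y_i}/4+o(n)$, and so
$n_{y_i}\le4^{-i}n+o(n)$. Only finitely many $y_i$ are at most $j$. Grouping the bins by their
gaps, we obtain
\[
kW_n\le y_0\beta n+\sum_{i\ge0}y_{i+1}\,\beta\,4^{-i}n+o(n)=5y_0\beta n+o(n).
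\]
Finally, $\beta\le\frac43j/k$ and $y_0\le\frac{16}3j^2/k+1\le\frac{19}3j^2/k$. Hence
$5y_0\beta/k\le64(j/k)^3$, as claimed. \qed

\section{Conclusion and Further Research.}

We have shown that BF has linear waste under $U\{j,k\}$ throughout $C\sqrt k\le j\le k-C$ (Theorem
\ref{th1}). With the stability results of \cite{CCG91,KRS98}, this places both boundaries of the
unstable range up to constants. We also found the order of the waste rate when $j/k$ is bounded
away from $1$ (Theorems \ref{th1} and \ref{th2}).

{\em The Averaging Principle.} No steady-state distribution had to be computed. It was enough to
know that the finite counts are in balance given the infinite ones. That fact entered through
\eqref{avg} at the two boundaries, and through Lemma \ref{lmFTSP} in the interior.

{\em Further Research.} Our compactness argument gives no numerical value for $C$. It would be
interesting to know whether there is a sharp threshold of the form $j=(C_0+o(1))\sqrt k$, and
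whether $U\{k-3,k\}$ is unstable for all large $k$, as it is for $k=11$ and $k=12$ \cite{CJSW93}.
The splitting argument in \S \ref{secSplit} needs $k-j$ to be large, so it does not reach the
latter question. We have not determined the order of the waste rate as $j/k\ra1$. Finally, the two
boundaries remain to be located for First Fit, where a new gap can be hidden behind an earlier,
larger one.

\appendix
\section{List of Acronyms.}\label{appAcro}

AP -- averaging principle (\S\S \ref{secIntro}, \ref{secAP} and \ref{secFTSP})

\noindent BF -- Best Fit (\S\S \ref{secIntro} and \ref{secModel})

\noindent FTSP -- fast-time-scale process (\S\S \ref{secIntro} and \ref{secFTSP})

\end{document}
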